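\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\p}{\varphi}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\RT}{RT}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title[Transcendental growth of Nielsen numbers]{Transcendence and undecidability for Nielsen zeta functions on manifolds with polycyclic fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nielsen zeta functions on infra-solvmanifolds are rational, as conjectured by Dekimpe and Van den Bussche and proved by Tertooy. We show that a single connected sum destroys this completely. If $S$ is any solvmanifold of dimension $m\geq4$, then $S\#(S^2\times S^{m-2})$ has a self-map whose Nielsen zeta function has a transcendental radius of convergence and a natural boundary. Moreover, rationality is undecidable for self-maps of this manifold. The same holds on a closed $4$-manifold with fundamental group $\Z$, and for diffeomorphisms of a closed manifold with fundamental group $\Z^2$. On the positive side, the growth rate of the Nielsen numbers is always computable when the fundamental group is $\Z$.
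\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a self-map of a compact connected polyhedron $X$. Its Nielsen number $N(f)$ counts the fixed point classes of nonzero index, and bounds from below the number of fixed points of every map homotopic to $f$; see \cite{Ji83}. The Nielsen numbers of the iterates are recorded by the Nielsen zeta function \cite{PF,Fe} and the asymptotic Nielsen number \cite{Ji96},
$$N_f(z)=\exp\left(\sum_{n=1}^\infty\frac{N(f^n)}{n}z^n\right),\qquad N^\infty(f)=\max\Big\{1,\ \limsup_{n\to\infty}N(f^n)^{1/n}\Big\}.$$
If $N^\infty(f)>1$, then $1/N^\infty(f)$ is the radius of convergence of $N_f(z)$.

Fel'shtyn \cite{Fe} posed the problem of determining the spaces and maps for which $N_f(z)$ is rational, or at least algebraic. Rationality was proved for infra-nilmanifolds in \cite{DD} and for infra-solvmanifolds of type (R) in \cite{FL}. Dekimpe and Van den Bussche \cite{DV} proved it for several classes of solvmanifolds, including those of dimension at most $5$, and conjectured it for all solvmanifolds and infra-solvmanifolds. Tertooy \cite[Corollary~6.7]{Te} has recently confirmed their conjecture. He also shows that the Reidemeister zeta function of an endomorphism of a virtually polycyclic group is rational whenever it is defined.

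This raises the question of how much the fundamental group alone controls. Rationality itself fails for a simple reason. A self-map of $S^1\vee S^2$ can have $N(f^n)=n+1$ (Example~\ref{easy}), and then $N_f(z)=e^{z/(1-z)}/(1-z)$. In such an example the Nielsen numbers still satisfy a linear recurrence. One could therefore hope that, for polycyclic fundamental groups, $N^\infty(f)$ remains algebraic, that $N_f(z)$ has only finitely many singularities, or at least that there is an effective criterion for rationality. We show that all three hopes fail, already for the group $\Z$.

We call $N_f(z)$ \emph{wild} if $N^\infty(f)$ is a transcendental number and $N_f(z)$ extends to a meromorphic function on the unit disc which has the unit circle as a natural boundary.

\begin{theorem}\label{main}
Let $X$ be any one of the following spaces:
\begin{enumerate}
\item $S^1\vee S^2$;
\item $S\#(S^2\times S^{m-2})$, where $S$ is a closed connected smooth manifold of dimension $m\geq3$ with positive first Betti number;
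\item $M=(T^2\times S^9)\#(S^4\times S^7)\#(S^4\times S^7)$.
\end{enumerate}
There is an effectively given sequence $f_1,f_2,\dots$ of self-maps of $X$ such that each $N_{f_j}(z)$ is either rational or wild, and no algorithm decides from $j$ which of the two holds. In particular, wild Nielsen zeta functions occur on $X$. In case (3), the $f_j$ are diffeomorphisms.
\end{theorem}

``Effectively given'' means that we compute from $j$ the action on $\pi_1$ and $\pi_2$ in case (1), and on $\pi_1$ and $\pi_4$ in case (3). The maps in case (2) come from those in case (1) by composition with two fixed maps.

Every compact solvmanifold of positive dimension has positive first Betti number. For $m\geq4$, the connected sum in (2) has the same fundamental group as $S$. Taking $S=S^1\times S^3$ gives a closed $4$-manifold with fundamental group $\Z$.

Theorem~\ref{main} follows from two exact formulas. They involve a \emph{recognisable} function $h$ on the words over a finite alphabet, that is, a matrix coefficient of an integral representation of the free monoid. We write
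$$\Theta_h(z)=\sum_{w\text{ nonempty},\ h(w)=0}z^{|w|}$$
for the series that counts its zeros by length.

\begin{prop}\label{wedge}
Let $h$ be a recognisable function on an alphabet with $q$ letters. One can effectively construct a self-map $f$ of $S^1\vee S^2$ and polynomials $P,Q\in\Z[z]$ such that
$$N_f(z)=\frac{1}{P(z)+Q(z)\Theta_h(z)}.$$
Here $P(0)=1$, the polynomial $Q$ is nonzero and has nonnegative coefficients, and $N(f^n)\geq q^n$ for all $n$.
\end{prop}

\begin{prop}\label{diffeo}
The same holds with $f$ a diffeomorphism of $M$ and with the formula
$$N_f(z)=\left(\frac{1-z^2}{P(z)+Q(z)\Theta_h(z)}\right)^2.$$
\end{prop}

The idea of encoding Diophantine equations in a power series attached to a finite complex goes back to Anick's work on Poincar\'e series of loop spaces \cite{An}. In our setting the space is fixed. The main task is thus to simulate matrices of arbitrary size by a single Laurent polynomial, while keeping exact count of the essential classes.

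Section~\ref{prelim} contains the background and a normal form for recognisable functions. Propositions~\ref{wedge} and~\ref{diffeo} are proved in Sections~\ref{swedge} and~\ref{sdiffeo}, and Theorem~\ref{main} in Section~\ref{swild}. In Section~\ref{spos} we prove that some regularity does survive for the fundamental group $\Z$.

\section{Reidemeister traces and recognisable functions}\label{prelim}

\subsection{The Reidemeister trace}
Let $X$ be a finite connected CW complex with abelian fundamental group $G$, written additively. We write the elements of $\Lambda=\Z[G]$ as sums $\sum a_gt^g$. Let $f$ be a cellular self-map that fixes a vertex and induces $\p$ on $G$. A lift of $f$ to the universal cover acts $\p$-semilinearly on the cellular chains, which are free $\Lambda$-modules.

If a $\p$-semilinear map sends the basis vector $e_k$ to $\sum_iB(i,k)e_i$, then its $n$-th iterate has matrix
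$$B^{(n)}=B\,\p(B)\cdots\p^{n-1}(B).$$
The fixed point classes of $f^n$ are indexed by $G_n=G/(\p^n-1)G$. We use the classical trace formula of Reidemeister and Wecken; see \cite{Hu,Ji96}.

\begin{theorem}\label{trace}
Let $F_j$ be the matrix of the lift of $f$ on the $j$-chains. The coefficients of
$$\RT(f^n)=\sum_j(-1)^j\Tr F_j^{(n)}\ \in\Z[G_n]$$
are the indices of the fixed point classes of $f^n$. In particular, $N(f^n)$ is the number of nonzero coefficients.
\end{theorem}

The same alternating sum is defined for a semilinear chain map of any finite free $\Lambda$-complex, and it depends only on the chain homotopy class of the map.

\begin{example}\label{easy}
For $X=S^1\vee S^2$ we have $\pi_2(X)=\Lambda=\Z[t^{\pm1}]$. Given $d\geq1$ and $a\in\Lambda$, let $f$ be the standard map of degree $d$ on the circle, and let it represent $a$ on the sphere. With $u=1+t+\dots+t^{d-1}$, we get
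\begin{equation}\label{rtwedge}
\RT(f^n)=1-u^{(n)}+a^{(n)}.
\end{equation}
For $d=1$ and $a=1+t$ this is $(1+t)^n$, so $N(f^n)=n+1$.
\end{example}

\subsection{Recognisable functions}
Let $\A$ be a finite alphabet. Given square matrices $H_x$ for $x\in\A$, and a word $w=x_1\cdots x_n$, we put $H_w=H_{x_1}\cdots H_{x_n}$. We write $|w|_x$ for the number of occurrences of $x$ in $w$.

\begin{definition}
A function $h$ on the words over $\A$ is \emph{recognisable} if $h(w)=uH_wv$ for some matrices $H_x\in M_s(\Z)$ with $s\geq1$, an integral row vector $u$ and an integral column vector $v$.
\end{definition}

Direct sums and Kronecker products show that the recognisable functions form a ring under the pointwise operations; see \cite{BR}.

\begin{example}\label{recog}
The constants and the functions $2^{|w|_x}$ are recognisable with $s=1$. For letters $x\neq x'$, take the $3\times3$ matrices $H_x=I+E_{12}$ and $H_{x'}=I+E_{23}$, and let all other letters act as the identity. Then $H_w(1,2)=|w|_x$, while $H_w(1,3)$ counts the pairs consisting of an $x$ and a later $x'$. So these functions are recognisable too.
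\end{example}

We need matrices in which only one entry of a product can ever vanish. The device of adding a dominant summand is borrowed from Turakainen \cite{Tu}.

\begin{lemma}\label{normal}
Given a recognisable function $h$, one can effectively find $r\geq4$ and $r\times r$ matrices $T_x$, $x\in\A$, with even integer entries, such that for every nonempty word $w$:
\begin{itemize}
\item $T_w(1,1)=0$ if and only if $h(w)=0$;
\item all other entries of $T_w$ are nonzero, and $\Tr T_w\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $h(w)=uH_wv$ and put $r=s+3$. On $V=\Q^s\oplus\Q^2\oplus\Q$, consider
$$U_x=H_x\oplus CI_2\oplus0\qquad\text{and}\qquad E=0\oplus I_2\oplus0,$$
where the integer $C$ will be chosen last. Define a row vector and a column vector by
$$u_1=(u,\,(1,0),\,1),\qquad v_1=(v^{\mathsf T},\,(0,1),\,1-uv)^{\mathsf T}.$$
Then $u_1v_1=1$ and $u_1Ev_1=0$, and $u_1U_wv_1=h(w)$ for nonempty $w$. Any basis $v_2,\dots,v_r$ of $W=\ker u_1$ completes $v_1$ to a basis of $V$, with dual basis $u_1,u_2,\dots,u_r$.

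We claim that the basis of $W$ can be chosen so that $u_iEv_k\neq0$ for all $(i,k)\neq(1,1)$. Each of these conditions is Zariski open in $\mathrm{GL}_{r-1}$, which is irreducible and has dense rational points. So it suffices to satisfy them one at a time.

The form $u_1E$ is nonzero on $W$, and $Ev_1$ is a nonzero vector of $W$. This settles the cases $i=1$ and $k=1$. Let $E'\in\End(W)$ be $E$ followed by the projection to $W$ along $v_1$. It has trace $2$, so it has a nonzero diagonal entry in any basis, and reordering the basis settles $i=k$. As the rank of $E'$ is at most $2<\dim W$, the map $E'$ is not scalar. For $i\neq k$ we may therefore choose $v_k$ which is not an eigenvector of $E'$, and take $v_i=E'v_k$. This proves the claim. A suitable basis can be found by search.

Fix such a basis. There is a computable constant $K$, independent of $C$, such that
$$|u_iU_wv_k-C^n\,u_iEv_k|\leq K^n\qquad\text{and}\qquad|\Tr U_w-2C^n|\leq K^n$$
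for all words of length $n\geq1$. For large $C$, the matrices of the $U_x$ in our basis thus have the two listed properties. Multiply them all by twice a common denominator.
\end{proof}

\section{Nielsen zeta functions on $S^1\vee S^2$}\label{swedge}

\subsection{The encoding}\label{encoding}
Let $\A=\{1,\dots,q\}$, and fix $h$, $r$ and $T_x$ as in Lemma~\ref{normal}. Put
$$D=2^{r+2},\qquad \alpha=(q+1)D,\qquad d=2\alpha,$$
and let $\sigma_0=0$ and $\sigma_i=2^i$ for $1\leq i\leq r$.

We treat two cases $e=1,2$ together; the second is needed in Section~\ref{sdiffeo}. Let $G\cong\Z^e$ be the additive group of the ring $\Z[\xi]/(p_e)$, where
$$p_1=\xi-d,\qquad p_2=\xi^2-d\xi+1,$$
and let $\p$ be multiplication by $\xi$. For $e=2$, this is an automorphism of determinant $1$. In both cases, $G_n=\Z[\xi]/(p_e,\xi^n-1)$.

\begin{lemma}\label{digits}
Distinct strings $(\delta_0,\dots,\delta_{n-1})$ of integers in $[2,d-2]$ give distinct elements $\sum_l\delta_l\xi^l$ of $G_n$.
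\end{lemma}

\begin{proof}
Equip $\Z[\xi]/(\xi^n-1)$ with the maximum norm of the coefficients. Multiplication by $\xi$ is an isometry, so $\|p_eg\|\geq(d-2)\|g\|$ for every $g$. The difference of two strings has norm at most $d-4$. Hence it is a multiple of $p_e$ only if it is zero.
\end{proof}

We store all the matrices $T_x$ in the single element
$$c=\sum_{x=1}^q\ \sum_{i,k=1}^rT_x(i,k)\,t^{\,xD-\sigma_i+\xi\sigma_k}\ \in\Lambda.$$
Let $\kappa$ be $1$ minus the sum of the coefficients of $c$. It is odd, hence nonzero. Set
$$B=(c+\kappa t^\alpha)\quad\text{if }e=1,\qquad\quad B=\begin{pmatrix}c&t^\alpha\\ t^\alpha&0\end{pmatrix}\quad\text{if }e=2.$$

We now expand $\Tr B^{(n)}$ into monomials. A term of the expansion assigns a triple $(x_l,i_l,k_l)$ to each position $l\in\Z/n$. If the factor at position $l$ is a monomial of $c$, we take the triple indexing that monomial and call $l$ a \emph{letter position}. Otherwise the factor is $\kappa t^\alpha$ or $t^\alpha$; we then take the triple $(q+1,0,0)$ and call $l$ \emph{blank}.

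Consider the assignments with at least one letter position. Those that occur are exactly the ones in which every maximal run of blanks has length divisible by $e$, and each of them occurs once. Since $\xi^n=1$ in $G_n$, the exponent of a term is
\begin{equation}\label{delta}
\sum_{l=0}^{n-1}\delta_l\xi^l,\qquad\text{where}\quad\delta_l=x_lD+\sigma_{k_{l-1}}-\sigma_{i_l}.
\end{equation}
We have $|\delta_l-x_lD|\leq D/4$, so Lemma~\ref{digits} applies to these strings.

Let $\nu_n$ be the number of nonzero coefficients of $\Tr B^{(n)}\in\Z[G_n]$, leaving out that of the all-blank string $(\alpha,\dots,\alpha)$.

\begin{lemma}\label{count}
We have $\nu_n\geq q^n$ and
$$\exp\left(\sum_{n=1}^\infty\frac{\nu_n}{n}z^n\right)=\frac{1-z^e}{P(z)+Q(z)\Theta_h(z)},$$
where
\begin{align*}
P(z)&=1-q(r^2-r+1)z-z^e\big(1+(r-1)qz\big),\\
Q(z)&=q(r-1)^2z+z^e\big(1+(r-2)qz\big).
\end{align*}
\end{lemma}

\begin{proof}
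\textit{Step 1: collecting terms.} We say that there is a \emph{break} between positions $l-1$ and $l$ unless $k_{l-1}=i_l\neq0$. The \emph{pattern} of a term consists of the sequence $(x_l)$, the set of breaks, and the pair $(k_{l-1},i_l)$ at each break.

By \eqref{delta}, the pattern determines the string $(\delta_l)$. Conversely, the string determines all $x_l$ and all differences $\sigma_{k_{l-1}}-\sigma_{i_l}$. If $l-1$ and $l$ are both letter positions, there is a break precisely when this difference is nonzero, and a nonzero number $2^k-2^i$ determines $(k,i)$. If one of the two positions is blank, there is a break, one index is known to be $0$, and the difference determines the other. By Lemma~\ref{digits}, two terms therefore have the same exponent in $G_n$ if and only if they have the same pattern.

A pattern without breaks is a word $w\in\A^n$. Its coefficient is $\Tr T_w\neq0$. These patterns contribute $q^n$ to $\nu_n$.

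Any other pattern, apart from the all-blank one, decomposes uniquely into cyclically arranged \emph{pieces} of two kinds:
\begin{itemize}
\item blocks of $e$ blanks;
\item segments of letter positions between two consecutive breaks, each described by a nonempty word $w$, an initial index $i$ and a final index $k$ in $\{1,\dots,r\}$.
\end{itemize}
The only constraint is that, when one segment directly follows another, its initial index differs from the final index of the preceding one. Summing over the indices inside a segment gives the factor $T_w(i,k)$. So the coefficient of the pattern is the product of these factors, times a power of $\kappa$ if $e=1$. By Lemma~\ref{normal}, it vanishes exactly when some segment has $i=k=1$ and $h(w)=0$.

\medskip\noindent
\textit{Step 2: counting patterns.} Write $y=z^e$, $g=qz/(1-qz)$ and $\Theta=\Theta_h(z)$. Let $\one$ be the column of $r$ ones and let $J=\one\one^{\mathsf T}$. The segments with nonzero factor and indices $(i,k)$ are counted, by length, by the $(i,k)$ entry of
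$$Z=gJ-\Theta E_{11}.$$
On the index set $\{0,\dots,r\}$, put $\hat Z=\diag(y,Z)$. Let $\hat K(k,i)=0$ if $k=i\neq0$, and $\hat K(k,i)=1$ otherwise.

Let $\nu_{n,m}$ be the number of patterns counted by $\nu_n$ that have $m\geq1$ pieces. Such a pattern with one marked piece is the same as a starting position in $\Z/n$ together with a cyclically admissible sequence of $m$ pieces, not all blank, of total length $n$. Hence
$$m\,\nu_{n,m}=n\,[z^n]\big(\Tr(\hat Z\hat K)^m-y^m\big).$$
Summing over $m$ and $n$, and including the patterns without breaks, gives
\begin{equation}\label{zetadet}
\exp\left(\sum_{n=1}^\infty\frac{\nu_n}{n}z^n\right)=\frac{1-y}{(1-qz)\det(I-\hat Z\hat K)}.
\end{equation}

\medskip\noindent
\textit{Step 3: the determinant.} The matrix $I-\hat Z\hat K$ is a rank one perturbation of $\diag(1,I+Z)$. Therefore
\begin{align*}
\det(I-\hat Z\hat K)&=\det(I+Z)\big(1-y-\one^{\mathsf T}(I+Z)^{-1}Z\one\big)\\
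&=\det\big(I-Z(J-I)\big)-y\det(I+Z).
\end{align*}
Both $Z$ and $Z(J-I)$ have image in the span of $\one$ and the first basis vector. Computing in this plane, we find
\begin{align*}
\det\big(I-Z(J-I)\big)&=\det\begin{pmatrix}1-r(r-1)g&-(r-1)g\\(r-1)\Theta&1\end{pmatrix},\\
\det(I+Z)&=\det\begin{pmatrix}1+rg&g\\-\Theta&1-\Theta\end{pmatrix}.
\end{align*}
After multiplication by $1-qz$, these become
$$1-q(r^2-r+1)z+q(r-1)^2z\,\Theta\qquad\text{and}\qquad1+(r-1)qz-\big(1+(r-2)qz\big)\Theta.$$
So the denominator in \eqref{zetadet} is $P+Q\Theta$.
\end{proof}

\subsection{Cancelling the circle}
It remains to remove the contribution of the circle from \eqref{rtwedge}. This is the purpose of the constant $\kappa$.

\begin{proof}[Proof of Proposition~\ref{wedge}]
Take $e=1$, so that $G=\Z$ and $\p$ is multiplication by $d$. Let $f$ be the map of Example~\ref{easy} with $a=uB$. Let $\Sigma\in\Z[G_n]$ be the sum of all elements of $G_n=\Z/(d^n-1)$. Then
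$$u^{(n)}=1+t+\dots+t^{d^n-1}=1+\Sigma.$$
The coefficients of $B$ add up to $1$. So do those of $B^{(n)}$, and thus $\Sigma B^{(n)}=\Sigma$. Now \eqref{rtwedge} gives
$$\RT(f^n)=-\Sigma+(1+\Sigma)B^{(n)}=B^{(n)}.$$
The all-blank string has coefficient $\kappa^n\neq0$. Hence $N(f^n)=\nu_n+1$, and the proposition follows from Lemma~\ref{count}.
\end{proof}

\section{Nielsen zeta functions of diffeomorphisms}\label{sdiffeo}

In this section $e=2$. Thus $\p\in\mathrm{SL}_2(\Z)$, and $B$ is invertible over $\Lambda$ because $\det B=-t^{2\alpha}$. The manifold $M$ of Theorem~\ref{main} has $\pi_1(M)=G$ and $\pi_4(M)=H_4(\tilde M)=\Lambda^2$, with a basis given by the two spheres $S^4\times\{\mathrm{pt}\}$.

\begin{lemma}\label{realise}
There is an orientation preserving diffeomorphism $f$ of $M$ which induces $\p$ on $G$ and whose lift has matrix $B$ on $H_4(\tilde M)$.
\end{lemma}

\begin{proof}
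Let $Y=T^2\vee S^4\vee S^4$. Define $\psi:Y\to Y$ to be the linear map $\p$ on the torus, and to represent the columns of $B$ in $\pi_4(Y)=\Lambda^2$ on the two spheres. It induces isomorphisms on $\pi_1(Y)$ and on $H_*(\tilde Y)$, so it is a homotopy equivalence. It is simple, since the Whitehead group of $\Z^2$ vanishes \cite{BHS}.

The manifold $M$ bounds the boundary connected sum
$$W=(T^2\times D^{10})\,\natural\,(S^4\times D^8)\,\natural\,(S^4\times D^8).$$
This manifold is parallelisable, and it comes with a simple homotopy equivalence $j:Y\to W$.

We use Wall's classification of stable thickenings \cite[\S5]{Wa}. For a finite complex of dimension $k$ and for $m\geq\max\{2k+1,6\}$, it says that the $m$-dimensional smooth thickenings are classified by their stable tangent bundles. The equivalence relation is diffeomorphism, preserving the base point and the orientation there, and commuting up to homotopy with the maps from the complex.

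The thickenings $j$ and $j\psi$ both have trivial tangent bundle. So there is an orientation preserving diffeomorphism $F$ of $W$ with $Fj\simeq j\psi$. The inclusion $M\subset W$ induces isomorphisms on $\pi_1$ and $\pi_4$, and we take $f=F|_M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{diffeo}]
Let $f$ be as in Lemma~\ref{realise}. We compute with a cellular approximation of $f$.

Let $C_*$ be the cellular chain complex of the universal cover of $T^2$, a free resolution of $\Z$ over $\Lambda$. For the standard cell structure on the connected sum $M$, the chain complex of $\tilde M$ is the direct sum of four complexes: $C_*$ in degrees $0,1,2$, the module $\Lambda^2$ in degree $4$, the module $\Lambda^2$ in degree $7$, and a copy of $C_*$ in degrees $9,10,11$. For degree reasons, the lift of $f$ preserves the summands.

The lift acts as the identity on $H_0(\tilde M)=\Z$. It also acts as the identity on $H_9(\tilde M)\cong H_9(M)\cong H^2(M)=\Z$, since $f$ preserves the orientation and $\det\p=1$. By the uniqueness of lifts to a free resolution, the two semilinear maps of $C_*$ are chain homotopic. Their contributions to $\RT(f^n)$ cancel, as the shift $9$ is odd. Thus
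$$\RT(f^n)=\Tr B^{(n)}-\Tr (B')^{(n)},$$
where $B'$ is the matrix on $H_7(\tilde M)$.

The spheres $\{\mathrm{pt}\}\times S^7$, suitably oriented, form the basis dual to that of $H_4(\tilde M)$ under the equivariant intersection pairing. This pairing is sesquilinear for the involution $\overline{t^g}=t^{-g}$, and the lift $\tilde f$ satisfies $\langle \tilde fa,\tilde fb\rangle=\p\langle a,b\rangle$. Hence
$$B'=\big(\overline B^{\,\mathsf T}\big)^{-1}=\begin{pmatrix}0&t^\alpha\\ t^\alpha&-t^{2\alpha}\bar c\end{pmatrix}.$$
Up to the order of the basis, this is $B$ with $c$ replaced by $-t^{2\alpha}\bar c$. So the expansion of $\Tr(B')^{(n)}$ is obtained from that of $\Tr B^{(n)}$ as follows: each string $(\delta_l)$ is replaced by its mirror image $(2\alpha-\delta_l)$, and its coefficient is multiplied by $-1$ for each letter position. Since $2\alpha=d$, Lemma~\ref{digits} covers the mirror images too.

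A string with a letter position has an entry at most $qD+D/4<\alpha-D/4$. All entries of a mirror image are at least $\alpha-D/4$. So the only string that can occur in both traces is the all-blank one. It has the same coefficient in both, and it cancels. We conclude that $N(f^n)=2\nu_n$, and Lemma~\ref{count} completes the proof.
\end{proof}

\section{Wild Nielsen zeta functions}\label{swild}

We need two results from number theory. The first is due to Mahler \cite{Ma}.

\begin{theorem}\label{mahler}
If $\rho$ is algebraic and $0<|\rho|<1$, then $\sum_{k\geq0}\rho^{2^k}$ is transcendental.
\end{theorem}

The second is Matiyasevich's single-fold exponential Diophantine representation \cite{Mt}, applied to an enumerable set that is not decidable.

\begin{theorem}\label{matiyasevich}
There is a polynomial $F$ with integer coefficients such that, for every $j\geq1$, the equation
\begin{equation}\label{dioph}
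F(j,n_1,\dots,n_s,4^{n_1})=0
\end{equation}
has at most one solution in nonnegative integers, and no algorithm decides from $j$ whether it has one.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Take the ordered alphabet $a_1<\dots<a_s<a<b$. For a word $w$, let $\operatorname{inv}(w)$ be the number of pairs of positions whose letters appear in strictly decreasing order, and write $n_i=|w|_{a_i}$. By Example~\ref{recog}, the function
$$h_j(w)=\operatorname{inv}(w)+F(j,n_1,\dots,n_s,4^{n_1})^2+\big(|w|-2^{|w|_a}\big)^2$$
is recognisable, with matrices computable from $j$. Its zeros are the words $a_1^{n_1}\cdots a_s^{n_s}a^kb^l$ of length $2^k$ for which $(n_1,\dots,n_s)$ solves \eqref{dioph}.

\medskip\noindent
\textit{Cases (1) and (3).} Let $f_j$ be the map that Proposition~\ref{wedge}, respectively Proposition~\ref{diffeo}, associates with $h_j$. If \eqref{dioph} has no solution, then $\Theta_{h_j}=0$ and $N_{f_j}(z)$ is rational.

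Suppose that \eqref{dioph} has a solution. As the solution is unique,
$$\Theta_{h_j}(z)=\sum_{k\geq k_0}z^{2^k},$$
where $k_0$ is the least $k\geq0$ with $2^k-k\geq n_1+\dots+n_s$. In particular, $N_{f_j}(z)$ extends meromorphically to the unit disc.

Assume that it extends meromorphically across some point of the unit circle. Then there is a small disc, centred on the circle, on which $N_{f_j}$ is holomorphic and neither $N_{f_j}$ nor $Q$ vanishes. Solving the formula for $N_{f_j}$, with a square root in case (3), extends $\Theta_{h_j}$ holomorphically to this disc. This contradicts Hadamard's gap theorem. So the unit circle is a natural boundary.

Let $\rho=1/N^\infty(f_j)$ be the radius of convergence. Since $N(f_j^n)\geq2^n$, we have $0<\rho\leq1/2$. The series $N_{f_j}(z)$ has nonnegative coefficients, so $\rho$ is a singular point by Pringsheim's theorem. Hence
$$P(\rho)+Q(\rho)\,\Theta_{h_j}(\rho)=0,\qquad\text{with }Q(\rho)>0.$$
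If $\rho$ were algebraic, then $\Theta_{h_j}(\rho)$ would be algebraic too, contrary to Theorem~\ref{mahler}. So $N_{f_j}(z)$ is wild.

Thus $N_{f_j}(z)$ is wild if \eqref{dioph} is solvable and rational otherwise. By Theorem~\ref{matiyasevich}, no algorithm separates the two cases.

\medskip\noindent
\textit{Case (2).} Choose a surjection $\pi_1(S)\to\Z$ and realise it by a based map $S\to S^1$. Collapsing the separating sphere of the connected sum and then projecting gives
$$p:X\longrightarrow S\vee(S^2\times S^{m-2})\longrightarrow S^1\vee S^2.$$
Place the base point on the separating sphere. Choose a loop on the side of $S$ that maps to $1\in\Z$. On the other side, choose a sphere $S^2\times\{\mathrm{pt}\}$ and join it to the base point by a path within that side. Together they define a map $i:S^1\vee S^2\to X$ with $pi\simeq\mathrm{id}$.

For every self-map $f$ of $S^1\vee S^2$, the homotopy invariance and commutativity of the Nielsen number \cite[Chapter~I]{Ji83} give
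$$N\big((ifp)^n\big)=N(if^np)=N(f^npi)=N(f^n).$$
So the maps $if_jp$, with $f_j$ as in case (1), have the required properties.
\end{proof}

\begin{example}
Theorem~\ref{matiyasevich} is not needed to obtain a single wild example. On the alphabet $a<b$, the function $h(w)=\operatorname{inv}(w)+(|w|-2^{|w|_a})^2$ has $\Theta_h(z)=\sum_{k\geq0}z^{2^k}$. For a suitable $r$, it yields a self-map of $S^1\vee S^2$ with
\begin{multline*}
\frac1{N_f(z)}=1-(2r^2-2r+3)z-2(r-1)z^2\\
+\big((2r^2-4r+3)z+2(r-2)z^2\big)\sum_{k\geq0}z^{2^k}.
\end{multline*}
\end{example}

\section{Growth rates for the fundamental group $\Z$ are computable}\label{spos}

The encoding of Section~\ref{encoding} can be reversed: for the fundamental group $\Z$ and a map of degree $d$ on it with $|d|\geq2$, the indices of the fixed point classes are always the values of a recognisable function. We use this to show that the growth of the Nielsen numbers is still regular. The carry matrices in the proof are familiar from the theory of refinement equations \cite{DL}.

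\begin{theorem}\label{positive}
Let $f$ be a self-map of a compact connected polyhedron with fundamental group $\Z$. Then $\lambda=N^\infty(f)$ is a computable real number. If $\lambda>1$, there are constants $\ell$ and $C$ such that, for all large $n$,
$$C^{-1}\lambda^n\leq N(f^n)+N(f^{n+1})+\dots+N(f^{n+\ell})\leq C\lambda^n.$$
\end{theorem}

\begin{proof}
We may assume that $f$ is cellular and fixes a vertex. Let it induce multiplication by $d$ on $\Z$, and let $F_j$ be as in Theorem~\ref{trace}. Let $K_0$ bound the absolute values of the exponents occurring in the $F_j$. If $|d|\leq1$, all exponents in $F_j^{(n)}$ lie in $[-nK_0,nK_0]$, so $\lambda=1$. Assume from now on that $q=|d|\geq2$.

\medskip\noindent
\textit{Step 1: indices as characters.} For $x\in\{0,\dots,q-1\}$, define a matrix $C_{j,x}$ as follows. Its rows and columns are indexed by the pairs $(a,i)$, with $a$ a $j$-cell and $i$ an integer satisfying $|i|\leq K_0+q$. Its entry at $\big((a,i),(b,k)\big)$ is the coefficient of $t^{x-i+dk}$ in $F_j(a,b)$. For $w=x_0\cdots x_{n-1}$, put
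$$\chi(w)=\sum_j(-1)^j\Tr\big(C_{j,x_0}\cdots C_{j,x_{n-1}}\big).$$

Since $\Z/(d^n-1)=\Z[\xi]/(\xi-d,\xi^n-1)$, we have $\sum e_ld^l\equiv\sum x_ld^l$ modulo $d^n-1$ if and only if there are integers $i_l$, $l\in\Z/n$, with
$$e_l=x_l-i_l+d\,i_{l+1}\qquad\text{for all }l.$$
Any such integers satisfy $(q-1)\max|i_l|\leq\max|e_l-x_l|$. So they are unique, and they are bounded by $K_0+q$ when all $|e_l|\leq K_0$. It follows that $\chi(w)$ is the coefficient in $\RT(f^n)$ of the class of $\sum x_ld^l$.

As $w$ varies, these sums run through $q^n$ consecutive integers, while there are $q^n\pm1$ classes. If $s_n$ is the number of words of length $n$ with $\chi(w)\neq0$, we thus have $|N(f^n)-s_n|\leq1$.

\medskip\noindent
\textit{Step 2: the support of a character.} On nonempty words, write $\chi=\sum_im_i\Tr\rho_i$. Here the $m_i$ are nonzero integers, and the $\rho_i$ are pairwise non-isomorphic irreducible complex representations of the free monoid, none of which sends every letter to zero. If the sum is empty, then $\lambda=1$.

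Otherwise, let $V_i$ be the space of $\rho_i$. By the density theorem, the images of the words span $\bigoplus_i\End(V_i)$. Choose $\ell$ such that the words of length at most $\ell$ already span it.

Let $a_i(n)$ be the number of words $w$ of length $n$ with $\rho_i(w)\neq0$. This number is positive, because $\End(V_i)$ has no nonzero nilpotent ideal. Clearly $a_i(n+m)\leq a_i(n)a_i(m)$. If $\rho_i(w)$ and $\rho_i(w')$ are nonzero, then $\rho_i(wuw')\neq0$ for some word $u$ with $|u|\leq\ell$. Hence, with $C_0=(\ell+1)q^\ell$,
$$a_i(n)a_i(m)\leq\sum_{k=0}^\ell a_i(n+m+k)\leq C_0\,a_i(n+m).$$
By Fekete's lemma, $\lambda_i=\lim a_i(n)^{1/n}\geq1$ exists and
$$\lambda_i^n\leq a_i(n)\leq C_0\lambda_i^n\qquad\text{for all }n\geq1.$$
The $\rho_i$ can be realised over a number field, so the $a_i(n)$ are computable. The last inequalities then show that $\lambda_i$ is computable.

Finally, $s_n\leq\sum_ia_i(n)$. Conversely, suppose that $w$ is nonempty and $\rho_i(w)\neq0$. Then $u\mapsto\chi(wu)$ defines a nonzero linear form on $\bigoplus_i\End(V_i)$, so $\chi(wu)\neq0$ for some word $u$ with $|u|\leq\ell$. Thus $s_n+\dots+s_{n+\ell}\geq a_i(n)$. Together with Step 1, this gives $\lambda=\max_i\lambda_i$ and the stated bounds.
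\end{proof}

\section{What about other polycyclic groups?}

By \cite{Te}, the number $N^\infty(f)$ is algebraic on every infra-solvmanifold. Theorem~\ref{main} shows that asphericity cannot be dropped from this statement for any nontrivial fundamental group of a solvmanifold. Theorem~\ref{positive} provides a substitute for the group $\Z$. Its proof relies on expansions in an integer base having bounded carries, and we have not extended it to other groups.

\begin{question}
Is $N^\infty(f)$ computable for every self-map of a compact polyhedron with virtually polycyclic fundamental group?
\end{question}

\end{document}
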